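\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Calder\'on problem for anisotropic viscous wave equations]{Calder\'on problem for anisotropic viscous wave equations: Non-uniqueness of linear media and unique determination of nonlinear media}
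\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Calder\'on problem for the viscous wave equation
$\rho\,\p_t^2u-\Div(\eta\nabla\p_tu+\sigma\nabla u)+b\,\p_tu+qu+f(u)=0$
with independent viscosity and elasticity tensors $\eta$ and $\sigma$. We first show that uniqueness fails for the linear equation. In every dimension $n\geq2$ there are uncountably many smooth, time-independent and inequivalent media, arbitrarily close to the homogeneous one, that have the same full Dirichlet to Neumann map for all times. We then prove that a nonlinearity with a non-polynomial leading term, such as $\kappa|u|u$, restores uniqueness. Measurements on two arbitrary, possibly disjoint, boundary patches during an arbitrarily short time determine the manifold, all time-dependent coefficients and the leading term of $f$ up to an explicit gauge. No geometric assumption is needed. The proof rests on the Fourier transform of the Dirichlet to Neumann map with respect to the amplitudes of the input. The first nonlinear correction is carried by the cone of point evaluations, which identifies the space-time. The second is carried by the secants of this cone and yields the Green's function.
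\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inverse problems for nonlocal equations can often be solved with very little data. Ghosh, Salo and Uhlmann \cite{GSU} recovered the potential in $((-\Delta)^s+q)u=0$ from the \emph{Dirichlet to Neumann (DN) map} restricted to two arbitrary, possibly disjoint, open subsets of the exterior. Kow, Lin and Wang \cite{KLW} did the same for the nonlocal wave equation. Zimmermann \cite{Z} treated the \emph{nonlocal viscous wave equation}
\begin{equation}\label{eq:nonlocal}
(\p_t^2+(-\Delta)^s\p_t+(-\Delta)^s+q)u+f(u)=0.
\end{equation}
He showed that such partial data, on any time interval, determine a time-dependent potential $q$ when $f=0$ and a homogeneous nonlinearity $f$ when $q=0$. These results rely on the unique continuation property of the fractional Laplacian, by which arbitrary functions can be approximated by solutions. This approximation property is false for $s=1$.

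However, $s=1$ is the physical model from which \eqref{eq:nonlocal} is obtained in \cite{Z}. In a heterogeneous and anisotropic body it takes the Kelvin--Voigt form
\begin{equation}\label{eq:viscous}
\rho\,\p_t^2u-\Div(\eta\nabla\p_tu+\sigma\nabla u)+b\,\p_tu+qu+f(u)=0,
\end{equation}
where $\rho$ is the density, $\eta$ the viscosity and $\sigma$ the elasticity. It is also pointed out in \cite{Z} that little is known about recovering leading coefficients and perturbations at the same time. This leads to the following problem.

\begin{question}\label{question}
Does the partial DN map of \eqref{eq:viscous} determine the leading coefficients and the perturbations simultaneously, up to the natural gauge?
\end{question}

We show that the answer is negative for the linear equation, even with full data. It is positive, with arbitrary measurement sets as in the nonlocal theory, as soon as $f$ has a non-polynomial leading term.

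\subsection{Viscous wave equations and their gauge}

Let $M$ be a compact connected smooth manifold of dimension $n\geq2$ with nonempty boundary and interior $M^\circ$. We fix a smooth positive density $dx$ on $M$, denote the associated divergence by $\Div$, and write $\nabla u$ for the spatial differential of $u$. The main example is the closure of a smooth bounded domain in $\R^n$. For $T>0$ we set
\[
M_T=M\times[0,T],\qquad X=M^\circ\times(0,T),\qquad y=(x,t),\qquad dy=dx\,dt.
\]
A \emph{medium} consists of real functions $\rho>0,b,q$ and real symmetric contravariant $2$-tensors $\eta,\sigma$ on $M$, all smooth in $(x,t)\in M_T$, with $\eta$ positive definite. Its operator is
\[
P=\rho\,\p_t^2+L^\eta\p_t+L^\sigma,\qquad L^\eta=b-\Div\eta\nabla,\qquad L^\sigma=q-\Div\sigma\nabla .
\]

\begin{assumption}\label{ass}
A \emph{nonlinearity} is a function $f\colon M_T\times\R\to\R$ that is measurable in $y$, is $C^1$ in $\tau$, and satisfies $f(y,0)=0$ and
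\[
\p_\tau f(y,\tau)=\p_\tau f^0(y,\tau)+o(|\tau|^r),\qquad f^0(y,\tau)=\kappa(y)|\tau|^r\tau+\mu(y)|\tau|^{r+1},
\]
uniformly in $y$ as $\tau\to0$, for some $r>0$ and $\kappa,\mu\in L^\infty(M_T)$. We call $f$ \emph{admissible} if in addition
\begin{enumerate}[(i)]
\item $|\kappa|+|\mu|>0$ almost everywhere,
\item $\kappa=0$ if $r$ is an even integer, and $\mu=0$ if $r$ is an odd integer.
\end{enumerate}
\end{assumption}

Condition (ii) says that $f^0$ contains no polynomial term, and it is void if $r\notin\N$.

Let $\Gamma,\Sigma\subset\p M$ be nonempty open sets, and put
\[
\D_\Gamma=C_c^\infty(\Gamma\times(0,T]),\qquad \D_\Sigma=C_c^\infty(\Sigma\times[0,T)).
\]
For small $\varphi\in\D_\Gamma$, extended by zero, the problem
\begin{equation}\label{eq:ibvp}
\begin{cases}
Pu+f(u)=0&\text{in }X,\\
u=\varphi&\text{on }\p M\times(0,T),\\
u(0)=0,\quad\p_tu(0)=0&\text{in }M
\end{cases}
\end{equation}
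has a unique small solution (Section~\ref{sec:wp}). The DN map sends $\varphi$ to the outward flux
\[
\Lambda\varphi=\nu\cdot(\eta\nabla\p_tu+\sigma\nabla u)\,dS,
\]
which is a time-dependent density on $\p M$. By causality, inputs in $C_c^\infty(\Gamma\times(0,T))$ carry the same information.

Now consider two manifolds $M_1,M_2$ whose boundaries share the open set $\Gamma\cup\Sigma$. If $\phi\colon M_1\to M_2$ is a diffeomorphism with Jacobian $J>0$, we pull back scalar and tensor coefficients by
\[
\phi^*\rho=J\,\rho\circ\phi,\qquad \phi^*\eta=J\,(D\phi)^{-1}(\eta\circ\phi)(D\phi)^{-\top}.
\]

\begin{definition}\label{def:gauge}
Two media are \emph{equivalent} if there are a diffeomorphism $\phi\colon M_1\to M_2$, a positive function $c\in C^\infty(M_1)$ and a constant $\theta>0$, all independent of $t$, such that
\begin{equation}\label{eq:gauge}
\phi^*(\rho_2,\eta_2,\sigma_2)=\theta c^2(\rho_1,\eta_1,\sigma_1),\qquad
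\phi^*b_2=\theta c\,L_1^\eta c,\qquad \phi^*q_2=\theta c\,L_1^\sigma c,
\end{equation}
and
\begin{gather}
\phi=\mathrm{id}\text{ on }\Gamma\cup\Sigma,\qquad c=1\text{ on }\Gamma,\qquad\theta c=1\text{ on }\Sigma,\label{eq:gaugebdry}\\
\nu\cdot\eta_1\nabla c=\nu\cdot\sigma_1\nabla c=0\text{ on }(\Gamma\cap\Sigma)\times[0,T].\label{eq:gaugeneu}
\end{gather}
\end{definition}

This is a change of variables combined with the Liouville transformation $u\mapsto cu$. For elliptic equations with disjoint data, the role of the latter was identified by Daud\'e, Kamran and Nicoleau \cite{DKN}.

\subsection{Main results}

Our first result concerns the linear equation.

\begin{theorem}[Non-uniqueness of linear media]\label{thm:linear}
Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain, let $B\Subset\Omega$ be a ball, and take $\Gamma=\Sigma=\p\Omega$. Every $C^\infty$ neighborhood of the identity matrix contains uncountably many time-independent, positive definite matrix fields $\sigma$, equal to the identity outside $B$, such that the operators
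\[
\p_t^2-\Delta\p_t-\Div\sigma\nabla
\]
define pairwise inequivalent media and have the same DN map for every $T>0$. The DN maps remain equal after adding any nonlinearity that vanishes for $x\in B$.
\end{theorem}

Our main result shows that this phenomenon disappears when the nonlinearity is active almost everywhere.

\begin{theorem}[Uniqueness of nonlinear media]\label{thm:main}
Let $n\geq2$ and $T>0$. For $j=1,2$, let $M_j$ carry a medium and an admissible nonlinearity $f_j$ with exponent $r_j$. Let $\Gamma,\Sigma$ be nonempty open subsets of both boundaries. Suppose that
\begin{equation}\label{eq:DNequal}
\Lambda_1\varphi=\Lambda_2\varphi\quad\text{on }\Sigma\times(0,T)
\end{equation}
for all $\varphi$ in a neighborhood of zero in $\D_\Gamma$. Then $r_1=r_2=r$, the two media are equivalent, and
\begin{equation}\label{eq:gaugef}
\phi^*f_2^0=\theta c^{r+2}f_1^0 .
\end{equation}
Conversely, if $f_j=f_j^0$, these conditions imply \eqref{eq:DNequal}.
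\end{theorem}

In the most common situations the gauge is smaller.

\begin{corollary}\label{cor}
Assume the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item If $\Gamma\cap\Sigma\neq\emptyset$ and $b_1=b_2=0$, then $c=\theta=1$. Thus $\rho,\eta,\sigma,q,f^0$ are determined up to one time-independent diffeomorphism fixing $\Gamma\cup\Sigma$.
\item Let $M_1=M_2=\overline\Omega\subset\R^n$ with Lebesgue measure, let $\rho_j=1$, and let $\eta_j$ be a function of $(x,t)$ times the identity matrix. Then $(\eta_1,\sigma_1,b_1,q_1,f_1^0)=(\eta_2,\sigma_2,b_2,q_2,f_2^0)$, even if $\Gamma$ and $\Sigma$ are disjoint.
\end{enumerate}
\end{corollary}

\begin{remark}
By Theorem~\ref{thm:linear}, condition (i) of Assumption~\ref{ass} cannot be dropped, even on a small ball. Condition (ii) is essential for our proof, and we do not settle the case of polynomial leading terms such as $u^2$ or $u^3$. We also make no claim about the remainder $f-f^0$. It is arbitrary and need not be known.
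\end{remark}

\subsection{Recent developments and method of proof}

The results closest to ours are the following.
\begin{enumerate}[(i)]
\item Li and Zhang recovered a time-dependent potential and the nonlinear coefficient of a strongly damped Westervelt equation with Euclidean principal part \cite{LZ1}. They also recovered a time-independent metric that governs both viscosity and elasticity \cite{LZ2}. Qiu, Fu, Ye and Zhou \cite{QFYZ} determine a scalar elasticity and a scalar time-dependent viscosity from full data under a simplicity assumption; see also \cite{QFX}. Kian and Uhlmann \cite{KU} recover time-dependent leading coefficients from disjoint data when the attenuation is nonlocal.
\item The recent preprint \cite{OAI} proves uniqueness, up to a diffeomorphism, in the smooth anisotropic elliptic Calder\'on problem for $n\geq3$ with input and observation on the same patch. We do not use it. For time-independent media the Laplace transform leads to the conductivities $\sigma+\lambda\eta$, and Theorem~\ref{thm:linear} exploits a diffeomorphism that depends on $\lambda$.
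\item The use of nonlinearity as a tool goes back to Kurylev, Lassas and Uhlmann \cite{KLU}; see \cite{FO,LLLS} for elliptic equations. Fractional powers were treated by Liimatainen, Lin, Salo and Tyni \cite{LLST} on Euclidean domains, surfaces and transversally anisotropic manifolds.
\end{enumerate}

Theorem~\ref{thm:main} cannot be proved by first identifying the medium from the linearized DN map, because of Theorem~\ref{thm:linear}. We represent a point $y$ by the functional $E(y)$ that evaluates linear solutions at $y$. This is the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}; see \cite{CLLT} for a conformal version. The Fourier transform of the first nonlinear correction of $\Lambda\varphi$, taken in the amplitudes of $\varphi$, is a measure on the cone of all $aE(y)$. This step adapts the idea behind the equimeasurability theorem of Plotkin and Rudin \cite{Pl,Ru}; see also Hardin \cite{Ha}. It determines the linear solutions, but a viscous operator need not be determined by these. For example, the solutions of $(\p_t+m)(\p_t-\Delta)u=0$ that start from rest do not depend on $m$. We therefore show that, away from the cone, the Fourier transform of the second correction is a measure on the secants $aE(y)+a'E(y')$, whose density contains the Green's function $G(y,y')$.

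\subsection{Organization of the article}

Section~\ref{sec:prelim} contains the tools on parabolic equations and Fourier transforms. In Section~\ref{sec:wp} we solve the forward problem and expand the DN map. In Section~\ref{sec:linear} we study point evaluations of linear solutions and prove Theorem~\ref{thm:linear}. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:nonlinear}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n+2<p<\infty$ and $\p_t^{-1}w=\int_0^tw\,dt'$. The letters $L$ and $A$ denote differential operators in $x$ of order at most two with smooth real coefficients depending on $(x,t)$. The operator $L$ is always elliptic with positive principal symbol. We write $\mathscr P$ for the class of operators
\[
Q=\rho\,\p_t^2+L\p_t+A,\qquad\rho>0\text{ smooth}.
\]
It contains $P$, and it is preserved by taking the formal adjoint and reversing time.

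\subsection{Parabolic equations with memory}

\begin{lemma}\label{lem:memory}
Let $\mathcal H=\rho\p_t+L$, and let $\mathcal K$ be $\mathcal H+A\p_t^{-1}$ or $\mathcal H+\p_t^{-1}A$. The problem $\mathcal Kw=F$, $w(0)=0$, has a unique solution, depending continuously and causally on $F$, in each of the following settings.
\begin{enumerate}[(i)]
\item On $M$, with $w=0$ on $\p M$, $F\in L^p(M_T)$ and $w\in W^{2,1}_p(M_T)$. If $F$ is smooth and vanishes near $t=0$, then $w$ is smooth.
\item On $\R^n$, with coefficients independent of $x$ for large $|x|$, $k\in\mathbb Z$, $F\in L^2(0,T;H^k)$ and $w\in L^2(0,T;H^{k+2})\cap H^1(0,T;H^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A=0$ this is classical. Part (i) is the $W^{2,1}_p$ theory together with the Schauder theory of every order \cite[Chapter IV, Theorems 9.1 and 5.2]{LSU}. Part (ii) follows from the energy method after conjugation with $\langle D\rangle^k$.

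Let $\|\cdot\|_t$ be the norm up to time $t$ in one of these spaces. We extend functions by zero to negative times, and in the H\"older case we use only those whose extension stays in the space. From $\p_t^{-1}w=\int_0^\infty w(\cdot-t')\,dt'$ we get $\|\p_t^{-1}w\|_t\leq\int_0^t\|w\|_{t'}\,dt'$. Hence $V=(\mathcal K-\mathcal H)\mathcal H^{-1}$ satisfies $\|VF\|_t\leq C\int_0^t\|F\|_{t'}\,dt'$. It follows that $\|V^m\|\leq(CT)^m/m!$, so $1+V$ is invertible and $\mathcal K^{-1}=\mathcal H^{-1}(1+V)^{-1}$.
\end{proof}

\subsection{Unique continuation for waves starting from rest}

We use the following parabolic Carleman estimate \cite[Theorem 3.1]{Y}. Let $D\subset\R^n\times\R$ be a bounded cylinder, and let $d(x)$ and $\gamma(t)$ be smooth with $\nabla d\neq0$ and $\gamma'>0$ on $\overline D$. Put $\omega=e^{\beta(d-\gamma)}$ with a sufficiently large constant $\beta$. Then
\begin{equation}\label{eq:carleman}
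\sum_{|\alpha|\leq2}\lambda^{3-2|\alpha|}\|e^{\lambda\omega}\p_x^\alpha h\|_{L^2(D)}^2\leq C\|e^{\lambda\omega}\mathcal Hh\|_{L^2(D)}^2
\end{equation}
for all large $\lambda$ and all $h\in W^{2,1}_2$ with compact support in $D$. In \cite{Y} the function $\gamma$ is quadratic, and a change of the time variable gives the general case. Absorbing a memory term by means of a monotone weight, as we do next, is a standard device; see \cite{IY} for Carleman estimates for the Kelvin--Voigt model.

\begin{proposition}[Unique continuation]\label{prop:ucp}
Let $O$ be a connected manifold without boundary, and let $Q\in\mathscr P$ on $O\times\R$. Suppose that $w\in L^1_{\rm loc}(O\times(-\infty,T))$ solves $Qw=0$ and vanishes for $t<0$. If $w=0$ on $O_0\times(-\infty,T)$ for some nonempty open set $O_0\subset O$, then $w=0$.
\end{proposition}

\begin{proof}
After changing $L$ and $A$ we can write $Q=\p_t\mathcal H+A$. Since $w=0$ for $t<0$, we obtain $\mathcal Kw=0$ with $\mathcal K=\mathcal H+\p_t^{-1}A$.

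This equation shows that $w$ is continuous in time with values in $H^k_{\rm loc}(O)$ for some negative integer $k$. Let $\chi(x)$ be a cutoff supported in a chart. If $w\in L^2_tH^k_{\rm loc}$, then $\mathcal K(\chi w)=[\mathcal K,\chi]w\in L^2_tH^{k-1}$. By the existence and uniqueness in Lemma~\ref{lem:memory}(ii), $\chi w\in L^2_tH^{k+1}\cap H^1_tH^{k-1}$. After finitely many steps we find that $w$ is locally in $W^{2,1}_2$.

Take $O_0$ maximal and suppose that $O_0\neq O$. In some chart there are a ball $B_R(x_0)\subset O_0$ and a point $x_1\in\p B_R(x_0)\setminus O_0$. Put
\[
d(x)=\delta+R^2-|x-x_0|^2-|x-x_1|^2,
\]
with $\delta>0$ so small that $\nabla d\neq0$ on the closure of $B_{3\sqrt\delta}(x_1)$. Outside $O_0$ we have $d\leq\delta-|x-x_1|^2$.

Fix $0<T_1<T_2<T$, and choose $\gamma$ with $\gamma'>0$, $\gamma(0)=0$, $\gamma(T_1)=\delta/2$ and $\gamma(T_2)=\delta$. Let $\chi\in C_c^\infty(B_{2\sqrt\delta}(x_1))$ equal one on $B_{\sqrt\delta}(x_1)$. Let $\vartheta(t)$ equal one for $t\leq T_2$ and vanish near $T$. Set $h=\chi\vartheta w$ and $D=B_{3\sqrt\delta}(x_1)\times(-1,T)$. Then $\mathcal Kh\in L^2(D)$ vanishes for $x\in O_0$, for $t<0$, and on $B_{\sqrt\delta}(x_1)\times(-1,T_2)$. At all other points of $D$ we have $d\leq\gamma$, that is, $\omega\leq1$.

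Since $\p_t\omega$ is bounded above by a negative constant, Young's inequality gives
\[
\|e^{\lambda\omega}\p_t^{-1}Ah\|_{L^2(D)}^2\leq C\lambda^{-2}\sum_{|\alpha|\leq2}\|e^{\lambda\omega}\p_x^\alpha h\|_{L^2(D)}^2.
\]
For large $\lambda$ this term is absorbed in \eqref{eq:carleman}, and we get $\|e^{\lambda\omega}h\|_{L^2(D)}\leq Ce^\lambda$. Letting $\lambda\to\infty$ shows that $h=0$ where $d>\gamma$. In particular, $w=0$ for $t<T_1$ on $B_{\sqrt\delta}(x_1)\cap\{d>\delta/2\}$. This neighborhood of $x_1$ does not depend on $T_1$. Hence $x_1\in O_0$, a contradiction.
\end{proof}

\subsection{Fourier transform in the amplitudes}

Put $\R_*=\R\setminus\{0\}$. For a continuous function $g$ of polynomial growth we normalize $\hat g$ by $g(\tau)=\int\hat g(a)e^{ia\tau}da$, in the sense of distributions. For $\chi\in C_c^\infty(\R^N)$ we define the Schwartz function $\check\chi$ by $\chi(\zeta)=\int\check\chi(z)e^{iz\cdot\zeta}dz$.

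The Fourier transform preserves parity and homogeneity, and only polynomials have transforms supported at the origin. Hence, for admissible $f$, the transform of $f^0(y,\cdot)$ is given on $\R_*$ by
\begin{equation}\label{eq:fhat}
\hat f(y,a)=\big(iC_r\kappa(y)\sgn a+C_r'\mu(y)\big)|a|^{-r-2}.
\end{equation}
Here $C_r,C_r'$ are real, $C_r\neq0$ unless $r$ is even, and $C_r'\neq0$ unless $r$ is odd. In particular, for almost every $y$ we have $\hat f(y,a)\neq0$ for all $a\in\R_*$. The transform of $\p_\tau f^0(y,\cdot)$ is $ia\hat f(y,a)$.

\begin{lemma}\label{lem:ridge}
Let $g,g'$ be continuous functions of polynomial growth. Let $e,e'\in\R^N$, $\tau,\tau'\in\R$ and $\chi\in C_c^\infty(\R^N\setminus\{0\})$.
\begin{enumerate}[(i)]
\item If $\chi=0$ on $\R e$, then $\int\check\chi(z)g(\tau+z\cdot e)\,dz=0$.
\item If $\hat g$ is continuous on $\R_*$, then
\[
\int\check\chi(z)g(\tau+z\cdot e)\,dz=\int_{\R_*}\chi(ae)e^{ia\tau}\hat g(a)\,da.
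\]
\item If $\hat g,\hat g'$ are continuous on $\R_*$ and $\supp\chi$ does not meet $\R e\cup\R e'$, then
\[
\int\check\chi(z)g(\tau+z\cdot e)g'(\tau'+z\cdot e')\,dz=\int_{\R_*^2}\chi(ae+a'e')e^{i(a\tau+a'\tau')}\hat g(a)\hat g'(a')\,da\,da'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $e=0$, then (i) and (ii) follow from $\int\check\chi=\chi(0)=0$. Otherwise, the image of $\check\chi\,dz$ under $z\mapsto z\cdot e$ has a Schwartz density whose Fourier transform is $\chi(ae)\in C_c^\infty(\R_*)$. This gives (i) and (ii).

If $e,e'$ are linearly independent, the same argument for $z\mapsto(z\cdot e,z\cdot e')$ gives (iii), since $\chi(ae+a'e')\in C_c^\infty(\R_*^2)$. If they are dependent, the left side of (iii) vanishes by (i), and the right side vanishes by the support condition.
\end{proof}

We give $\R^\N$ the product topology, and we write $\zeta^N$ for the first $N$ entries of $\zeta\in\R^\N$. The letter $\xi$ will denote a finitely supported sequence, and we regard $z\in\R^N$ as such a sequence.

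\begin{lemma}\label{lem:char}
Let $m$ be a finite complex Borel measure on a manifold $Y$, and let $\pi\colon Y\to\R^\N$ be continuous. If $\int e^{i\xi\cdot\pi}dm=0$ for all $\xi$, then $m(\pi^{-1}(\pi(K)))=0$ for every compact $K\subset Y$.
\end{lemma}

\begin{proof}
All finite dimensional marginals of $\pi_*m$ vanish. Cylinder sets generate the Borel sets of $\R^\N$, so $\pi_*m=0$. Apply this to the compact set $\pi(K)$.
\end{proof}

\section{Well-posedness theory of viscous wave equations}\label{sec:wp}

\subsection{The linear equation}

\begin{proposition}\label{prop:wp}
Let $Q\in\mathscr P$. For every $F\in L^p(M_T)$ there is a unique solution $u=GF$ of $Qu=F$ with zero initial and boundary data and $\p_tu\in W^{2,1}_p$. The operator $G\colon L^p(M_T)\to C^1(M_T)$ is bounded and causal, and it has a kernel $G(y,y')\in L^1(X\times X)$.

For every $\varphi\in\D_\Gamma$ there is a unique smooth solution $u_\varphi$ of $Qu=0$ with boundary value $\varphi$ and zero initial data. It depends causally on $\varphi$, and $\varphi\mapsto u_\varphi\in C^1(M_T)$ is continuous.
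\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:memory}(i) to $w=\p_tu$. As $p>n+2$, both $w$ and $\nabla w$ are continuous, so $G$ is bounded into $C^1$. The functional $F\mapsto GF(y)$ is represented by some $G(y,\cdot)\in L^{p'}$, which depends on $y$ in a Lipschitz way. This gives the kernel. Finally, $u_\varphi=h-G(Qh)$ for any smooth extension $h$ of $\varphi$ that vanishes near $t=0$.
\end{proof}

From now on $G$ and $u_\varphi$ refer to $P$, unless stated otherwise. For $\psi\in\D_\Sigma$ we denote by $v_\psi$ the smooth solution of $P^*v=0$ that has boundary value $\psi$ and vanishes near $t=T$.

\subsection{The nonlinear equation and its DN map}

Small solutions are not affected if we multiply $f$ by a cutoff in $\tau$ that equals one near zero. We may and do assume that
\[
|\p_\tau f(y,\tau)|\leq C|\tau|^r\text{ for all }\tau,\qquad \|G\|_{L^\infty\to L^\infty}\sup|\p_\tau f|\leq1/2.
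\]
By the contraction principle, \eqref{eq:ibvp}, written as $u=u_\varphi-Gf(u)$, then has a unique solution for every $\varphi$. It satisfies $\|u\|_\infty\leq2\|u_\varphi\|_\infty$. Let $\Lambda^0$ be the DN map for $f=0$. For fixed $\psi\in\D_\Sigma$ we put
\[
\mathcal N(\varphi)=\langle\Lambda\varphi-\Lambda^0\varphi,\psi\rangle,\qquad
\mathcal R(\varphi)=\int_Xf(u_\varphi)v_\psi\,dy-\mathcal N(\varphi).
\]

\begin{lemma}[Integral identities]\label{lem:expansion}
We have $|\mathcal N(\varphi)|\leq C\|u_\varphi\|_\infty^{r+1}$ and $|\mathcal R(\varphi)|\leq C\|u_\varphi\|_\infty^{2r+1}$. Moreover, as $\eps\downarrow0$,
\begin{align}
\eps^{-r-1}\mathcal N(\eps\varphi)&\to\int_Xf^0(y,u_\varphi(y))\,v_\psi(y)\,dy,\label{eq:first}\\
\eps^{-2r-1}\mathcal R(\eps\varphi)&\to\mathcal B(\varphi):=\int_{X^2}v_\psi(y)\,\p_\tau f^0(y,u_\varphi(y))\,G(y,y')\,f^0(y',u_\varphi(y'))\,dy\,dy'.\label{eq:second}
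\end{align}
\end{lemma}

\begin{proof}
The function $u-u_\varphi$ has zero initial and boundary data, and $P(u-u_\varphi)=-f(u)$. Multiplying by $v_\psi$ and integrating by parts gives $\mathcal N(\varphi)=\int_Xf(u)v_\psi\,dy$. Since $u_\varphi-u=Gf(u)$, it follows that
\[
\mathcal R(\varphi)=\int_Xv_\psi\Big(\int_0^1\p_\tau f\big(u+\beta(u_\varphi-u)\big)\,d\beta\Big)Gf(u)\,dy.
\]
Both bounds follow. For the input $\eps\varphi$ we have $u/\eps\to u_\varphi$ uniformly. Also, $\eps^{-r-1}f(y,\eps\tau)\to f^0(y,\tau)$ and $\eps^{-r}(\p_\tau f)(y,\eps\tau)\to\p_\tau f^0(y,\tau)$, uniformly for bounded $\tau$. This proves the two limits.
\end{proof}

\section{Inverse problem for the linear viscous wave equation}\label{sec:linear}

\subsection{Runge approximation at finitely many points}

Solutions of a local equation are not dense among all functions. The following finite dimensional substitute is enough for us.

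\begin{proposition}\label{prop:runge}
Let $Q\in\mathscr P$ and $0\leq t_0<T$. Let $\ell$ be a linear combination of values and first derivatives at finitely many points $(x_i,t_i)\in M\times(t_0,T]$. Suppose that $\ell(u_\varphi)=0$ for all $\varphi\in C_c^\infty(\Gamma\times(t_0,T])$. Then $\ell(h)=0$ for every $h\in C^\infty(M_T)$ that vanishes on $\p M\times[0,T]$ and for $t\leq t_0$.
\end{proposition}

\begin{proof}
By causality and a shift in time we may take $t_0=0$. By Proposition~\ref{prop:wp} there is $w\in L^{p'}(M_T)$ with $\ell(GF)=\int wF\,dy$ for all $F\in L^p$.

Choose a nonempty open set $\Gamma'\subset\Gamma$ that contains no $x_i$. Attach an open outer collar to $M^\circ\cup\Gamma'$ along $\Gamma'$, and remove the points $x_i$. The resulting manifold $O$ is connected because $n\geq2$. Extend $Q$ to $O\times\R$ within $\mathscr P$, and extend $w$ by zero.

Let $g\in C_c^\infty(O\times(0,\infty))$. Its boundary value $\varphi$ on $\p M\times[0,T]$ belongs to $\D_\Gamma$, and $G(Qg)=g-u_\varphi$ on $M_T$. As $g$ vanishes near the points $(x_i,t_i)$,
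\[
\int w\,Qg\,dy=\ell(g)-\ell(u_\varphi)=0.
\]
Thus $Q^*w=0$ in $O\times(0,\infty)$. Moreover, $w$ vanishes for $t>T$ and over the outer collar. After reversing time, Proposition~\ref{prop:ucp} gives $w=0$. Hence $\ell(h)=\ell(G(Qh))=0$.
\end{proof}

Fix a collar of $\p M$ with boundary defining function $d\geq0$. For $y=(x,t)\in M\times(0,T]$ we define a continuous functional on $\D_\Gamma$ by
\[
E(y)\varphi=\begin{cases}u_\varphi(y)&\text{if }x\in M^\circ\cup\Gamma,\\ \p_du_\varphi(y)&\text{if }x\in\p M\setminus\Gamma.\end{cases}
\]
We also fix a dense sequence $(\varphi_k)$ in $\D_\Gamma$ and identify $E(y)$ with $(E(y)\varphi_k)_k\in\R^\N$. With $\varphi_\xi=\sum\xi_k\varphi_k$, we then have $u_{\varphi_\xi}(y)=\xi\cdot E(y)$ for $y\in X$.

\begin{corollary}\label{cor:points}\leavevmode
\begin{enumerate}[(i)]
\item The functionals $E(y)$, $y\in M\times(0,T]$, are linearly independent.
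\item For $0\leq t_0<T$, the functional $E(x,t)$ vanishes on $C_c^\infty(\Gamma\times(t_0,T])$ if and only if $t\leq t_0$.
\item At any point of $X$, the value and the space-time differential of $u_\varphi$ can be prescribed arbitrarily.
\item The functions $v_\psi$, $\psi\in\D_\Sigma$, have no common zero in $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the functions $h$ in Proposition~\ref{prop:runge}, we can freely prescribe first order jets at finitely many points with $x\in M^\circ$, and $\p_dh$ at finitely many points with $x\in\p M$. This gives (iii). It also shows that a linear relation among the $E(y)$ can only involve points with $x\in\Gamma$. There $E(y)\varphi=\varphi(y)$, so the relation is trivial. This proves (i). The same argument with initial time $t_0$, together with causality, gives (ii). Finally, (iv) is obtained by applying the proposition to the time reversal of $P^*$ and the set $\Sigma$.
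\end{proof}

The next lemma describes the closure in $\R^\N$ of the \emph{evaluation cone}
\[
\mathcal C=\{aE(y)\,;\,a\in\R,\ y\in X\}.
\]

\begin{lemma}\label{lem:closure}
Let $a_m\in\R$ and $y_m\in M\times(0,T]$, and suppose that $a_mE(y_m)\to\zeta\neq0$ in $\R^\N$. Then $y_m$ converges to a point $y_*\in M\times(0,T]$, and $\zeta\in\R_*E(y_*)$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $y_m\to y_*=(x_*,t_*)\in M_T$. Each $u_\varphi$ vanishes near $t=0$, so $t_*>0$. We claim that there are numbers $e_m$, independent of $\varphi$, such that for each fixed $\varphi$
\[
E(y_m)\varphi=e_m\big(E(y_*)\varphi+o(1)\big).
\]
If $x_*$ lies in the open set $M^\circ\cup\Gamma$, we take $e_m=1$. Otherwise each $u_\varphi$ vanishes on the boundary near $y_*$. In this case we take $e_m=d(x_m)$ when $x_m\in M^\circ\cup\Gamma$, and $e_m=1$ for the other $m$.

Choosing $k$ with $E(y_*)\varphi_k\neq0$, we see that $a_me_m$ converges. Hence $\zeta\in\R_*E(y_*)$. By Corollary~\ref{cor:points}(i), $y_*$ does not depend on the subsequence.
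\end{proof}

\subsection{Non-uniqueness of linear media}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $B=B_R(0)$. Let $Z=(-x_2,x_1,0,\dots,0)$, which we also view as a derivation. For a smooth radial function $\alpha$ supported in $\{R/3\leq|x|\leq2R/3\}$, put
\[
\sigma_\alpha=I+\nabla\alpha\otimes Z+Z\otimes\nabla\alpha.
\]
The field $Z$ is divergence free and commutes with $\nabla\alpha\cdot\nabla$. Therefore the associated operator is
\[
P_\alpha=\p_t^2-(1+\p_t)\Delta-(2\nabla\alpha\cdot\nabla+\Delta\alpha)Z,
\]
and it commutes with the rotations generated by $Z$.

\emph{Step 1: Conjugation of the angular modes.} Fix $m\in\mathbb Z$. Consider smooth functions on $\overline B\times[0,T]$ that vanish near $t=0$ and satisfy $Zu=imu$. Define
\[
Su(t)=im\int_0^te^{-(t-t')}u(t')\,dt',
\]
so that $(1+\p_t)S=Z$ on this space. The operator $S$ commutes with $\p_t$ and with all time-independent operators in $x$. It is bounded in every $C^k$ norm, so $e^{\alpha S}$ is defined by its power series and preserves the space. We have
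\begin{align*}
P_\alpha&=\p_t^2-(1+\p_t)\big(\Delta+(2\nabla\alpha\cdot\nabla+\Delta\alpha)S\big),\\
e^{-\alpha S}\Delta e^{\alpha S}&=\Delta+(2\nabla\alpha\cdot\nabla+\Delta\alpha)S+|\nabla\alpha|^2S^2.
\end{align*}
Consequently,
\[
e^{\alpha S}P_\alpha e^{-\alpha S}=\p_t^2-(1+\p_t)\big(\Delta-|\nabla\alpha|^2S^2\big).
\]
Let $\tilde\alpha$ be a second such function with $|\nabla\tilde\alpha|=|\nabla\alpha|$. Then $e^{(\alpha-\tilde\alpha)S}$ maps solutions of $P_\alpha u=0$ to solutions of $P_{\tilde\alpha}u=0$, and it does not change them for $|x|>2R/3$.

\emph{Step 2: Equality of the DN maps.} Let $F\in C_c^\infty((\Omega\setminus\overline B)\times(0,T))$, and let $u$ solve $P_\alpha u=F$ in $\Omega\times(0,T)$ with boundary value $\varphi$ and zero initial data. Let $\tilde u$ solve $P_{\tilde\alpha}\tilde u=0$ in $B\times(0,T)$ with $\tilde u=u$ on $\p B$ and zero initial data.

The angular Fourier series $\sum u_m$ of $u$ on $\overline B\times[0,T]$ converges in $C^\infty$. By Step 1 and Proposition~\ref{prop:wp}, we get $\tilde u=\sum e^{(\alpha-\tilde\alpha)S}u_m$ in $C^1$, where $S$ depends on $m$. Hence $\tilde u=u$ for $2R/3<|x|\leq R$. Extending $\tilde u$ by $u$ outside $B$, we obtain the solution of $P_{\tilde\alpha}\tilde u=F$ with boundary value $\varphi$.

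So the two solutions agree outside $B$. By density this remains true for all $F\in L^p$ that vanish for $x\in B$. Taking $F=0$ shows that the linear DN maps agree. If $f$ vanishes for $x\in B$, then the Picard iterates for the two nonlinear problems agree outside $B$, so the nonlinear DN maps agree as well.

\emph{Step 3: Inequivalent examples.} Choose nonzero radial functions $\alpha_k$, $k\in\N$, supported in disjoint subshells, with $\|\alpha_k\|_{C^k}\leq2^{-k}$. The functions $\alpha=\eps\sum_k\pm\alpha_k$, with arbitrary signs, all have the same $|\nabla\alpha|$. They give uncountably many distinct matrices $\sigma_\alpha$, which tend to $I$ in $C^\infty$ as $\eps\to0$.

Suppose that two of these media are equivalent. By \eqref{eq:gauge}, $\phi$ preserves $\eta/\rho=I$, so it is a Euclidean isometry. It fixes $\p\Omega$ and is therefore the identity. Since \eqref{eq:gauge} also preserves $\sigma/\rho$, the two matrices coincide.
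\end{proof}

\section{Inverse problem for the nonlinear viscous wave equation}\label{sec:nonlinear}

We now assume the hypotheses of Theorem~\ref{thm:main}. Objects belonging to the two media carry the index $j$, and we use the same sequence $(\varphi_k)$ for both. Inserting $\eps\varphi$ in \eqref{eq:DNequal}, dividing by $\eps$ and using Lemma~\ref{lem:expansion}, we get
\begin{equation}\label{eq:linDN}
\Lambda_1^0\varphi=\Lambda_2^0\varphi\quad\text{on }\Sigma\times(0,T)\text{ for all }\varphi\in\D_\Gamma.
\end{equation}
Hence, for every $\psi\in\D_\Sigma$, we have $\mathcal N_1=\mathcal N_2$ near zero in $\D_\Gamma$.

\subsection{Determination of the space-time}

\begin{proposition}\label{prop:one}
We have $r_1=r_2$. There are a diffeomorphism $\Phi\colon X_1\to X_2$ that preserves $t$, with Jacobian $J>0$, and nowhere vanishing functions $c,\tilde c\in C^\infty(X_1)$ such that
\begin{gather}
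u^1_\varphi=c\,u^2_\varphi\circ\Phi,\qquad v^1_\psi=\tilde c\,v_\psi^2\circ\Phi\qquad\text{for all }\varphi\in\D_\Gamma,\ \psi\in\D_\Sigma,\label{eq:sols}\\
J(y)f_2^0(\Phi(y),\tau)=\tilde c(y)f_1^0(y,c(y)\tau)\qquad\text{for a.e. }y\text{ and all }\tau.\label{eq:fs}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: The cones have the same closure.} Assume that $r=r_1\leq r_2$. If $r_1<r_2$, we replace $f_2^0$ and $\hat f_2$ by zero in this step. Then \eqref{eq:first} gives
\[
\int_{X_1}f_1^0(u^1_\varphi)v_\psi^1\,dy=\int_{X_2}f_2^0(u^2_\varphi)v_\psi^2\,dy.
\]
Let $\chi\in C_c^\infty(\R^N\setminus\{0\})$. We insert $\varphi=\varphi_{\xi+z}$, multiply by $\check\chi(z)$ and integrate over $z\in\R^N$. By Lemma~\ref{lem:ridge}(ii), the integral $\int e^{i\xi\cdot\pi_j}dm_j$ does not depend on $j$, where
\[
\pi_j(a,y)=aE_j(y),\qquad dm_j=\chi(\pi_j^N)\,\hat f_j(y,a)\,v_\psi^j(y)\,da\,dy\quad\text{on }\R_*\times X_j.
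\]
These measures are finite by \eqref{eq:fhat}, since $E_j^N$ is bounded on $X_j$ and so $|a|$ is bounded below on their supports. The maps $\pi_j$ are injective by Corollary~\ref{cor:points}(i). Applying Lemma~\ref{lem:char} on the disjoint union of the two manifolds, we obtain
\begin{equation}\label{eq:measures}
m_1(K)=m_2\big(\pi_2^{-1}(\pi_1(K))\big)\quad\text{for all compact }K\subset\R_*\times X_1.
\end{equation}

Given $y\in X_1$, choose $\psi$ with $v^1_\psi(y)\neq0$, and choose $N$ and $\chi$ with $\chi=1$ near $E_1^N(y)$. This is possible by Corollary~\ref{cor:points}. Near $(1,y)$ the density of $m_1$ is nonzero almost everywhere. Hence every neighborhood of $(1,y)$ contains a compact set $K$ with $m_1(K)\neq0$. By \eqref{eq:measures}, $m_2\neq0$, which rules out $r_1<r_2$. Moreover, $\pi_1(K)$ meets $\mathcal C_2$, and so $E_1(y)\in\overline{\mathcal C_2}$. By symmetry, $\overline{\mathcal C_1}=\overline{\mathcal C_2}$.

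\emph{Step 2: Construction of $\Phi$.} By Lemma~\ref{lem:closure} and Corollary~\ref{cor:points}(i), for each $y\in X_1$ there are unique $c(y)\neq0$ and $\Phi(y)\in M_2\times(0,T]$ such that
\[
E_1(y)=c(y)E_2(\Phi(y)).
\]
The map $\Phi$ is continuous by Lemma~\ref{lem:closure}, and injective by Corollary~\ref{cor:points}(i). By invariance of domain it takes values in $X_2$. Exchanging the two media gives its inverse. Corollary~\ref{cor:points}(ii) shows that $\Phi$ preserves $t$. The first identity in \eqref{eq:sols} holds by construction.

Fix $y\in X_1$. By Corollary~\ref{cor:points}(iii), there are solutions $w_0^2,\dots,w_{n+1}^2$ of the form $u_\varphi^2$ such that $w_0^2(\Phi(y))\neq0$ and the quotients $w_i^2/w_0^2$, $i\geq1$, are coordinates near $\Phi(y)$. Let $w_i^1$ be the solutions for the first medium with the same inputs. Then $(w_i^2/w_0^2)\circ\Phi=w_i^1/w_0^1$ is smooth near $y$. Thus $\Phi$ is smooth, and so is $c=w_0^1/(w_0^2\circ\Phi)$. By symmetry, $\Phi$ is a diffeomorphism.

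\emph{Step 3: Comparison of the densities.} We have $\pi_1(a,y)=\pi_2(ac(y),\Phi(y))$. Since $K$, $N$ and $\chi$ in \eqref{eq:measures} are arbitrary,
\[
\hat f_1(y,a)\,v_\psi^1(y)=J(y)|c(y)|\,\hat f_2(\Phi(y),ac(y))\,v_\psi^2(\Phi(y))
\]
for almost all $(a,y)$. Hence, for almost every $y$, the function
\[
\tau\mapsto v_\psi^1(y)f_1^0(y,c(y)\tau)-J(y)v_\psi^2(\Phi(y))f_2^0(\Phi(y),\tau)
\]
is a polynomial. By Assumption~\ref{ass}(ii) it is zero.

Let $\psi$ run through a dense sequence. Since $f_1^0(y,\cdot)\neq0$ for almost every $y$, there is a function $\tilde c$, independent of $\psi$, with $v_\psi^1=\tilde c\,v_\psi^2\circ\Phi$ almost everywhere. By Corollary~\ref{cor:points}(iv), $\tilde c$ is locally a quotient of smooth functions and has no zeros. By continuity the identity holds everywhere and for all $\psi$. Dividing by a nonzero $v_\psi^2(\Phi(y))$ gives \eqref{eq:fs}.
\end{proof}

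\subsection{Determination of the Green's function}

\begin{proposition}\label{prop:two}
For almost all $(y,y')\in X_1\times X_1$,
\begin{equation}\label{eq:green}
G_1(y,y')=c(y)\,G_2(\Phi(y),\Phi(y'))\,\tilde c(y').
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:one}, $\mathcal C_1=\mathcal C_2=:\mathcal C$. Fix $\psi\in\D_\Sigma$ and distinct points $y_0,y_0'\in X_1$, and put $\zeta_0=E_1(y_0)+E_1(y_0')$. Lemma~\ref{lem:closure} and Corollary~\ref{cor:points}(i) show that $\zeta_0\notin\overline{\mathcal C}$. By the definition of the product topology, there are $N$ and $\chi\in C_c^\infty(\R^N)$ such that $\chi=1$ near $\zeta_0^N$ and $\supp\chi$ has distance at least $\delta>0$ from $\{\zeta^N\,;\,\zeta\in\mathcal C\}$.

\emph{Step 1: Removal of the first correction.} Fix $\xi$. For small $\eps$, the function $z\mapsto(\mathcal N_1-\mathcal N_2)(\eps\varphi_{\xi+z})$ vanishes on a ball of radius comparable to $1/\eps$. It is bounded by $C(1+|z|)^{r+1}$, so its integral against $\check\chi$ is $O(\eps^k)$ for every $k$. On the other hand, Lemma~\ref{lem:ridge}(i) gives
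\[
\int\check\chi(z)\,f_j\big(y,\eps u^j_{\varphi_{\xi+z}}(y)\big)\,dz=0\qquad\text{for all }y\in X_j.
\]
Therefore $\int\check\chi(z)(\mathcal R_1-\mathcal R_2)(\eps\varphi_{\xi+z})\,dz=O(\eps^k)$ for every $k$. We divide by $\eps^{2r+1}$ and apply Lemma~\ref{lem:expansion} with dominated convergence to obtain
\begin{equation}\label{eq:filtered}
\int\check\chi(z)\,\mathcal B_1(\varphi_{\xi+z})\,dz=\int\check\chi(z)\,\mathcal B_2(\varphi_{\xi+z})\,dz.
\end{equation}

\emph{Step 2: A measure on the secants.} On $(\R_*\times X_j)^2$ we define
\[
\Pi_j(a,y,a',y')=aE_j(y)+a'E_j(y').
\]
By \eqref{eq:second} and Lemma~\ref{lem:ridge}(iii), the $j$th side of \eqref{eq:filtered} equals
\begin{equation}\label{eq:secant}
\int e^{i\xi\cdot\Pi_j}\,\chi(\Pi_j^N)\,ia\,\hat f_j(y,a)\hat f_j(y',a')\,v_\psi^j(y)\,G_j(y,y')\,da\,dy\,da'\,dy'.
\end{equation}
This integral converges absolutely. Indeed, $\chi(\Pi_j^N)\neq0$ forces $|aE_j^N(y)|\geq\delta$ and $|a'E_j^N(y')|\geq\delta$, so $|a|$ and $|a'|$ are bounded below. The weight $|a|^{-r-1}|a'|^{-r-2}$ is integrable there because $r>0$, and $G_j\in L^1$.

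For $j=2$ we substitute $(a,y)\mapsto(ac(y),\Phi(y))$ in both pairs of variables. This turns $\Pi_2$ into $\Pi_1$. By \eqref{eq:fs},
\[
J(y)|c(y)|\,\hat f_2(\Phi(y),ac(y))=\tilde c(y)\hat f_1(y,a).
\]
Together with \eqref{eq:sols}, this shows that \eqref{eq:secant} for $j=2$ is the same integral as for $j=1$, with $G_1$ replaced by the right side of \eqref{eq:green}. Put
\[
k(y,y')=v_\psi^1(y)\big(G_1(y,y')-c(y)G_2(\Phi(y),\Phi(y'))\tilde c(y')\big).
\]
Then the finite measure
\[
dm=\chi(\Pi_1^N)\,a\,\hat f_1(y,a)\hat f_1(y',a')\,k(y,y')\,da\,dy\,da'\,dy'
\]
satisfies $\int e^{i\xi\cdot\Pi_1}dm=0$ for all $\xi$.

\emph{Step 3: Separation of the two endpoints.} Let $y\neq y'$. By Corollary~\ref{cor:points}(i), the fiber of $\Pi_1$ through $(a,y,a',y')$ consists exactly of this point and its flip $(a',y',a,y)$. Choose a neighborhood of $(1,y_0,1,y_0')$ that is disjoint from its flip and on which $\chi(\Pi_1^N)=1$. For a compact subset $K$ of this neighborhood with flip $K^\flat$, Lemma~\ref{lem:char} gives $m(K)+m(K^\flat)=0$. Hence
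\[
\hat f_1(y,a)\hat f_1(y',a')\big(a\,k(y,y')+a'\,k(y',y)\big)=0
\]
almost everywhere in the neighborhood. The first two factors are nonzero almost everywhere, and $a,a'$ vary independently. Thus $k=0$ almost everywhere near $(y_0,y_0')$.

The diagonal is a null set, so $k=0$ almost everywhere. Varying $\psi$ and using Corollary~\ref{cor:points}(iv), we obtain \eqref{eq:green}.
\end{proof}

\subsection{Unique determination of nonlinear media}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The operators are conjugate.} Let $h\in C_c^\infty(X_2)$, and put $F=P_1(c\,h\circ\Phi)$, so that $G_1F=c\,h\circ\Phi$. By \eqref{eq:green},
\[
G_1F=c\,(G_2F_2)\circ\Phi,\qquad F_2=(\tilde cF/J)\circ\Phi^{-1}\in C_c^\infty(X_2).
\]
Hence $h=G_2F_2$, and $P_2h=F_2$. In other words,
\begin{equation}\label{eq:conj}
J\,(P_2h)\circ\Phi=\tilde c\,P_1(c\,h\circ\Phi).
\end{equation}

\emph{Step 2: The diffeomorphism.} Write $\Phi(x,t)=(\phi(x,t),t)$. The third order part of $P_j$ is $-\eta_j^{kl}\p_k\p_l\p_t$. We evaluate the principal symbols in \eqref{eq:conj} on a purely spatial covector $\varsigma$ at $\Phi(y)$ and get
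\[
0=c\tilde c\,(\varsigma\cdot\p_t\phi)\,\eta_1(D\phi^\top\varsigma,D\phi^\top\varsigma).
\]
Thus $\p_t\phi=0$, and $\phi\colon M_1^\circ\to M_2^\circ$ is a time-independent diffeomorphism. The left side of \eqref{eq:conj} is now the operator of the pulled-back medium, applied to $h\circ\Phi$. Comparing the leading coefficients gives
\begin{equation}\label{eq:leading}
\phi^*\rho_2=c\tilde c\,\rho_1,\qquad\phi^*\eta_2=c\tilde c\,\eta_1.
\end{equation}

Fix $t\in(0,T)$. By \eqref{eq:leading}, $\phi$ is an isometry of the interiors for the Riemannian metrics $(\eta_j/\rho_j)^{-1}$. It extends to the metric completions $M_j$ and preserves the distance to the boundary. In boundary normal coordinates it therefore has the form $(x',x_n)\mapsto(\phi_0(x'),x_n)$. The map $\phi_0$ is smooth because $\phi$ is smooth for $x_n>0$. Hence $\phi\colon M_1\to M_2$ is a diffeomorphism.

\emph{Step 3: The multipliers.} For smooth functions $g_1,g_2,w$ we have
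\begin{equation}\label{eq:liouville}
g_1L_1^\eta(g_2w)=(g_1L_1^\eta g_2)\,w-\Div(g_1g_2\,\eta_1\nabla w)-\eta_1(g_1\nabla g_2-g_2\nabla g_1)\cdot\nabla w,
\end{equation}
and similarly for $L_1^\sigma$. We call the last term the drift. The operators of the pulled-back medium have no drift. On the other hand,
\begin{align*}
\tilde cP_1(cw)={}&c\tilde c\rho_1\p_t^2w+\tilde cL_1^\eta(c\,\p_tw)+2\tilde c\rho_1(\p_tc)\p_tw\\
&+\tilde cL_1^\sigma(cw)+\tilde cL_1^\eta((\p_tc)w)+\tilde c\rho_1(\p_t^2c)w.
\end{align*}
The drift acting on $\p_tw$ must vanish, so $\tilde c=\theta(t)c$, and $\theta>0$ by \eqref{eq:leading}. Then $\tilde cL_1^\sigma(cw)$ has no drift. The drift of $\tilde cL_1^\eta((\p_tc)w)$ must therefore vanish too, which gives $\nabla(\p_tc/c)=0$. Hence $c=c_0(x)c_1(t)$. By \eqref{eq:leading}, $c_0$ extends to a smooth function without zeros on $M_1$.

It follows that \eqref{eq:sols} extends to $\p M_1\times(0,T)$. For $x\in\Gamma$ it says that $\varphi(x,t)=c(x,t)\varphi(\phi(x),t)$ for all $\varphi\in\D_\Gamma$. Thus $\phi(x)=x$ and $c(x,t)=1$. Consequently $c$ is positive and independent of $t$. In the same way, the identity for $v_\psi$ gives $\phi=\mathrm{id}$ and $\theta(t)c=1$ on $\Sigma$, so $\theta$ is constant. This proves \eqref{eq:gaugebdry}. Now \eqref{eq:gauge} follows from \eqref{eq:conj} and \eqref{eq:liouville}, and \eqref{eq:gaugef} follows from \eqref{eq:fs}.

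\emph{Step 4: The flux and the converse.} Suppose that \eqref{eq:gauge} and \eqref{eq:gaugebdry} hold, and let $u^1=c\,u^2\circ\Phi$ with boundary value $\varphi$. The pull-back of the flux field of $u^2$ is
\[
\theta c^2(\eta_1\nabla\p_t+\sigma_1\nabla)(u^1/c)=\theta c\,(\eta_1\nabla\p_tu^1+\sigma_1\nabla u^1)-\theta\,(\p_tu^1\,\eta_1\nabla c+u^1\sigma_1\nabla c).
\]
On $\Sigma\times(0,T)$ the two fluxes thus differ by $\theta(\p_t\varphi\,\nu\cdot\eta_1\nabla c+\varphi\,\nu\cdot\sigma_1\nabla c)\,dS$. This vanishes for all $\varphi\in\D_\Gamma$ exactly when \eqref{eq:gaugeneu} holds. Hence \eqref{eq:linDN} implies \eqref{eq:gaugeneu}, and the media are equivalent.

Conversely, let the media be equivalent, and assume \eqref{eq:gaugef} and $f_j=f_j^0$. By \eqref{eq:liouville}, the map $u^2\mapsto c\,u^2\circ\Phi$ sends small solutions of the second problem to small solutions of the first one with the same input. The computation above then gives \eqref{eq:DNequal}.
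\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) On $\Gamma\cap\Sigma$ we have $c=\theta c=1$, so $\theta=1$. By \eqref{eq:gauge}, $\Div(\eta_1\nabla c)=0$ at each fixed time. By \eqref{eq:gaugebdry} and \eqref{eq:gaugeneu}, $c-1$ has zero Cauchy data on $\Gamma\cap\Sigma$. Elliptic unique continuation gives $c=1$.

(ii) By \eqref{eq:gauge}, $\phi$ is a conformal self-map of $\overline\Omega$. It fixes $\Gamma$ pointwise and preserves the inner side, so $D\phi=I$ on $\Gamma$. If $n=2$, then $\phi(x)-x$ is holomorphic and vanishes on a boundary arc. If $n\geq3$, then $\phi$ is a M\"obius transformation by Liouville's theorem. A M\"obius transformation with a fixed point at which $D\phi=I$ is conjugate to a translation, so it is the identity if it has a second fixed point. In both cases $\phi=\mathrm{id}$. Finally, $\rho_1=\rho_2=1$ gives $\theta c^2=1$, and \eqref{eq:gaugebdry} yields $c=\theta=1$.
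\end{proof}

\end{document}
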